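\documentclass[10pt,letterpaper]{article}
\usepackage[lmargin=35mm,rmargin=35mm,tmargin=30mm,bmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,charter}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\lev}{\ensuremath{\textup{\textsf{lev}}}}
\renewcommand{\baselinestretch}{1.15}

\begin{document}

\title{\textbf{Simultaneous Transformations of\\ Plane Matchings and Spanning Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transformations between plane straight-line graphs on a set of $n$ points are studied. Two such graphs are compatible if their union is plane. It is proved that $\Omega(\log n)$ compatible steps are sometimes needed to transform one perfect matching into another, and likewise for spanning trees. This matches the known upper bounds, and settles both problems; the previous lower bounds were $\Omega(\log n/\log\log n)$. The same construction shows that the worst-case distance between spanning trees is $\Theta(\log n)$ under simultaneous rotations, and $\Theta(n\log n)$ under individual empty-triangle rotations. Simultaneous empty-triangle rotations are then considered. It is proved that \Oh{\log n} of them suffice between two spanning trees of a common triangulation, and that \Oh{\log^2n} suffice in general. The previous general bound was linear.\\[1ex]
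\textbf{keywords:} plane graph, compatible matchings, spanning tree, simultaneous rotation, reconfiguration
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be a set of $n$ points in the plane in \emph{general position} (that is, with no three on a line). A \emph{plane graph on $P$} has vertex set $P$, and its edges are line segments that meet only at common endpoints. Two plane graphs on $P$ are \emph{compatible} if their union is plane; they may share edges. A \emph{compatible step} replaces a plane graph by a compatible one. All matchings and spanning trees on $P$ in this paper are plane, and $\log$ denotes the binary logarithm.

Let $T$ and $T'$ be compatible spanning trees on $P$. Suppose that the edges of $T\setminus T'$ can be paired bijectively with those of $T'\setminus T$ so that each pair has the form $pq,pr$. Then $T'$ is obtained from $T$ by a \emph{simultaneous rotation}. It is a \emph{simultaneous empty-triangle rotation} if the pairing can be chosen so that the open triangles $pqr$ are disjoint from each other, from $P$, and from the edges of $T\cup T'$. A rotation with only one pair is \emph{individual}. Each of these operations is reversible. The \emph{diameter} of an operation is the maximum, over all $n$-point sets $P$ and all pairs of matchings or trees on $P$, of the least number of operations that transform one into the other.

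In 2002, Aichholzer, Aurenhammer and Hurtado~\cite{AAH} proved that \Oh{\log n} compatible steps suffice between any two spanning trees. Aichholzer et al.~\cite{AAHK} refined this bound to one that is logarithmic in the number of convex layers of $P$, and raised the possibility that the diameter is $o(\log n)$. Buchin et al.~\cite{BRUW} gave a lower bound of $\Omega(\log n/\log\log n)$. For perfect matchings, Aichholzer et al.~\cite{Compatible} proved that \Oh{\log n} compatible steps suffice, and Razen~\cite{Razen} gave a lower bound of $\Omega(\log n/\log\log n)$. To the best of our knowledge neither gap has since been narrowed; the gap for matchings is recorded in 2026 by Brenner et al.~\cite{Brenner}.

Rotations were studied systematically by Nichols et al.~\cite{NPTZ}. They proved that any two spanning trees are related by \Oh{\log n} simultaneous rotations, by \Oh{n\log n} individual empty-triangle rotations, and by \Oh{n} simultaneous empty-triangle rotations. The corresponding lower bounds were $\Omega(\log n/\log\log n)$, $\Omega(n)$ and $\Omega(\log n)$. We close four of the five gaps mentioned so far, and reduce the fifth from exponential to quadratic.

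\begin{center}
\small
\begin{tabular}{llll}
\hline
operation & lower bound & upper bound & this paper\\
\hline
compatible step, matchings & $\Omega(\log n/\log\log n)$ & \Oh{\log n} & $\Theta(\log n)$\\
compatible step, trees & $\Omega(\log n/\log\log n)$ & \Oh{\log n} & $\Theta(\log n)$\\
simultaneous rotation & $\Omega(\log n/\log\log n)$ & \Oh{\log n} & $\Theta(\log n)$\\
individual empty-triangle rotation & $\Omega(n)$ & \Oh{n\log n} & $\Theta(n\log n)$\\
simultaneous empty-triangle rotation & $\Omega(\log n)$ & \Oh{n} & \Oh{\log^2n}\\
\hline
\end{tabular}
\end{center}

Our approach comes from the work of Bose et al.~\cite{BCGMW}, who proved that the diameter of simultaneous diagonal flips in combinatorial triangulations is $\Theta(\log n)$. Their upper bound exploits the sparsity of planar graphs. There are linearly many independent places of low degree; a constant number of simultaneous flips puts a constant fraction of them into a standard form; these are set aside and the process is repeated. A hierarchy of this kind goes back to Kirkpatrick~\cite{Kirkpatrick}. We apply the scheme to short cycles in the dual of a triangulation. The extra ingredient is a standard form, namely a strongly connected orientation, in which the parts set aside cause no delay in later rounds.

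The lower bound of Bose et al.\ follows a quantity, the logarithm of a vertex degree, on which one simultaneous step has bounded effect. We follow instead the depth of an edge direction in the Stern--Brocot subdivision. At a single vertex this depth can jump, but only by half the degree of that vertex in a suitable triangulation. So sparsity bounds the average jump. The connection between the Stern--Brocot (or Farey) structure and lattice triangulations is classical, and has been used to study diagonal flips by Eppstein~\cite{Eppstein} and Caputo et al.~\cite{CMSS}.

Section~\ref{sec:basics} describes the point set used for the lower bounds. In Section~\ref{sec:compatible} we prove our first main result, that this set requires $\frac19\log n$ compatible steps, even if the intermediate graphs are only required to have no isolated vertex. Individual empty-triangle rotations are treated in Section~\ref{sec:individual}. In Section~\ref{sec:fixed} we prove that \Oh{\log n} simultaneous empty-triangle rotations suffice within a fixed triangulation. This yields the general \Oh{\log^2n} bound in Section~\ref{sec:general}.

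%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics}
\label{sec:basics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A non-zero vector in $\mathbb Z^2$ is \emph{primitive} if its coordinates are coprime. A segment between lattice points is \emph{primitive} if it contains no other lattice point. We use the following case of Pick's theorem: if a lattice triangle contains no lattice point except its corners, then any two of its side vectors have determinant $\pm1$.

Let $n$ be large, let $m:=\lceil\sqrt n\,\rceil$, and let $\varphi:=\frac12(1+\sqrt5)$. Let $k$ be the largest integer such that $\varphi^{2k}\leq m/\log m$. Thus
\begin{equation}
\label{eq:k}
k=(1-o(1))\,\frac{\log n}{4\log\varphi}\enspace.
\end{equation}
Define
\[
A:=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
K_0:=\{(a,b)\in\mathbb R^2:ab>0\},\qquad
K_j:=A^jK_0\enspace.
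\]
The matrix $A$ maps each non-zero vector with non-negative coordinates to a vector with positive coordinates. Hence, writing $\overline K$ for the closure of $K$,
\begin{equation}
\label{eq:nested}
\overline{K_{j+1}}\setminus\{0\}\subseteq K_j\qquad\text{for all }j\geq0\enspace.
\end{equation}
The \emph{level} of a non-zero vector $w$, denoted by $\lev(w)$, is the number of cones among $K_0,K_1,\dots,K_{k-1}$ that contain $w$. Parallel vectors have the same level, so we can also speak of the level of a segment. Horizontal and vertical segments have level $0$.

\begin{lemma}
\label{lem:level}
If $w,w'\in\mathbb Z^2$ and $\det(w,w')=\pm1$, then $|\lev(w)-\lev(w')|\leq1$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove that $\lev(w')\geq\lev(w)-1$. We may assume that $\lev(w)=j+1\geq2$, so that $w\in K_j$. Let $(a,b):=A^{-j}w$ and $(a',b'):=A^{-j}w'$. Since $\det A=1$, these are integer vectors and $ab'-a'b=\pm1$. Moreover $ab>0$. If $a'b'<0$, then $ab'$ and $a'b$ are non-zero integers of opposite sign, so $|ab'-a'b|\geq2$. Thus $a'b'\geq0$, which means that $w'\in\overline{K_j}$. By \eqref{eq:nested}, $w'\in K_{j-1}$, and so $\lev(w')\geq j$.
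\end{proof}

Let $h:=(1,0)$ and $u:=A^kh$. Both vectors are primitive. Since $u\in\overline{K_k}$, we have $\lev(u)=k$ by \eqref{eq:nested}. The coordinates of $u$ are the Fibonacci numbers $F_{2k-1}$ and $F_{2k}$, and so are at most $\varphi^{2k}\leq m/\log m$.

Let $Q:=\{1,\dots,m\}^2$. List the points of $Q$ row by row from the bottom, each row from left to right, and let $Q_n$ consist of the first $n$ of them. Then $|Q\setminus Q_n|<2m$, and every lattice point in the convex hull of $Q_n$ belongs to $Q_n$. For $w\in\{h,u\}$, define the linear function
\[
g_w(x):=\det(w,x)+\varepsilon\langle w,x\rangle\enspace.
\]
For small enough $\varepsilon>0$, this function orders $Q_n$ first by the lines parallel to $w$, and then along each such line.

Let $P_n$ be a set in general position obtained by perturbing $Q_n$ so slightly that:\\
\hspace*{0.5em}(1) every non-collinear triple of $Q_n$ keeps its orientation, and\\
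\hspace*{0.5em}(2) the orders defined by $g_h$ and $g_u$ are unchanged.\\
We give a point of $P_n$ and its original in $Q_n$ the same name. The \emph{level} of an edge on $P_n$ is the level of the corresponding segment on $Q_n$.

For $w\in\{h,u\}$, let $T_w$ be the path that visits $P_n$ in increasing order of $g_w$. Being monotone, $T_w$ is a plane spanning tree. If $n$ is even, then $T_w$ contains a perfect matching $M_w$.

\begin{lemma}
\label{lem:regular}
For all but $o(n)$ points $x\in P_n$, every edge of $T_h$ incident to $x$ has level $0$, and every edge of $T_u$ incident to $x$ has level $k$.
\end{lemma}

\begin{proof}
Let $w\in\{h,u\}$. If $x-w$ and $x+w$ are both in $Q_n$, then they are the two neighbours of $x$ in $T_w$, because $w$ is primitive. In that case both edges at $x$ have level $\lev(w)$. There are at most $2m\cdot m/\log m$ points $x\in Q$ with $x+w\notin Q$, and fewer than $2m$ with $x+w\in Q\setminus Q_n$. The same holds for $x-w$. So there are $\Oh{m^2/\log m}=o(n)$ exceptions.
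\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compatible Matchings and Trees}
\label{sec:compatible}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One lower bound covers matchings, trees and simultaneous rotations.

\begin{theorem}
\label{thm:main}
Let $n$ be sufficiently large. Let $G_0,G_1,\dots,G_t$ be plane graphs on $P_n$ without isolated vertices, such that consecutive graphs are compatible, $G_0\subseteq T_h$, and $G_t\subseteq T_u$. Then $t\geq\frac19\log n$.
\end{theorem}

The proof rests on the next lemma. For a plane graph $G$ on $P_n$ and a non-isolated vertex $x$, the \emph{spread} of $x$ in $G$ is the largest difference between the levels of two edges incident to $x$.

\begin{lemma}
\label{lem:spread}
In every plane graph $G$ on $P_n$, the sum of the spreads is less than $3m^2$.
\end{lemma}

\begin{proof}
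Draw the edges of $G$ on the unperturbed set $Q_n$, and subdivide each one at the lattice points it contains. Let $S$ be the resulting set of primitive segments, with coinciding segments counted once. Each member of $S$ has the level of any edge from which it comes.

We claim that distinct members of $S$ meet only at common endpoints. A primitive segment has no lattice point in its relative interior, and two overlapping primitive segments are equal. So if the claim fails, then two non-parallel members of $S$ cross at a point interior to both. The edges that contain them then also cross at an interior point, and no three of their four endpoints are collinear in $Q_n$. Such a crossing is determined by the orientations of the triples of endpoints. By (1) the two edges cross on $P_n$, contradicting the fact that $G$ is plane.

Hence $S$ extends to a triangulation $\Lambda$ of the square spanned by $Q$, whose vertex set is all of $Q$. Consider the edges of $\Lambda$ incident to a vertex $x$, in cyclic order. If two consecutive edges bound a triangle, then their levels differ by at most $1$, by Pick's theorem and Lemma~\ref{lem:level}. Otherwise both lie on the boundary of the square, and both have level $0$. Going the shorter way around $x$, any two edges of $\Lambda$ at $x$ differ in level by at most $\frac12\deg_\Lambda(x)$.

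Every edge of $G$ at $x$ starts with an edge of $\Lambda$ of the same level. So the spread of $x$ is at most $\frac12\deg_\Lambda(x)$. The sum of the spreads is therefore at most the number of edges of $\Lambda$, which is less than $3m^2$ by Euler's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell_i(x)$ be the largest level of an edge of $G_i$ incident to $x$, and let $\Phi_i:=\sum_{x\in P_n}\ell_i(x)$. The graph $G_{i-1}\cup G_i$ is plane, and the spread of $x$ in this graph is at least $|\ell_i(x)-\ell_{i-1}(x)|$. By Lemma~\ref{lem:spread},
\[
|\Phi_i-\Phi_{i-1}|<3m^2=(3+o(1))\,n\enspace.
\]
All levels lie between $0$ and $k$. So Lemma~\ref{lem:regular} gives $\Phi_0=o(kn)$ and $\Phi_t=(1-o(1))\,kn$. By \eqref{eq:k},
\[
t\geq(1-o(1))\,\frac k3=(1-o(1))\,\frac{\log n}{12\log\varphi}\enspace.
\]
The result follows since $12\log\varphi<8.4$.
\end{proof}

Apply Theorem~\ref{thm:main} to the pair $M_h,M_u$ and to the pair $T_h,T_u$, and recall that a simultaneous rotation is a compatible step. With the \Oh{\log n} upper bounds for matchings~\cite{Compatible}, for trees~\cite{AAH} and for simultaneous rotations~\cite{NPTZ}, we obtain:

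\begin{theorem}
\label{thm:tight}
Each of the following operations has diameter $\Theta(\log n)$:\\
\hspace*{0.5em}\textup{(a)} compatible steps between perfect matchings, for even $n$;\\
\hspace*{0.5em}\textup{(b)} compatible steps between spanning trees;\\
\hspace*{0.5em}\textup{(c)} simultaneous rotations between spanning trees.\qed
\end{theorem}

Note that the lower bound in (b) and (c) holds for a pair of monotone paths.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Individual Empty-Triangle Rotations}
\label{sec:individual}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now sum the levels over edges rather than over vertices.

\begin{lemma}
\label{lem:empty}
If three points $p,q,r\in P_n$ span a triangle with no point of $P_n$ in its interior, then the levels of $pq$ and $pr$ differ by at most $2$.
\end{lemma}

\begin{proof}
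Work with the unperturbed points. If $p,q,r$ are collinear, then the two levels are equal. Otherwise, by (1), the triangle $pqr$ has no point of $Q_n$ in its interior. It lies in the convex hull of $Q_n$, so it has no lattice point at all in its interior.

Let $a$, $b$ and $c$ be the primitive vectors in the directions of $q-p$, $r-p$ and $b-a$, respectively. The triangle with corners $p$, $p+a$ and $p+b$ is contained in $pqr$. So every lattice point in it, other than $p$, is on the side opposite $p$. Joining $p$ to these points cuts it into triangles whose only lattice points are their corners. Pick's theorem, applied to the first and last of these, shows that $\det(a,c)=\pm1$ and $\det(b,c)=\pm1$. Now apply Lemma~\ref{lem:level} twice.
\end{proof}

\begin{theorem}
\label{thm:individual}
For sufficiently large $n$, at least $\frac16n\log n$ individual empty-triangle rotations are needed to transform $T_h$ into $T_u$. Hence the diameter of this operation is $\Theta(n\log n)$.
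\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regular}, the sum of the levels of the edges is $o(kn)$ for $T_h$, and is $(1-o(1))\,kn$ for $T_u$. By Lemma~\ref{lem:empty}, each rotation changes this sum by at most $2$. By \eqref{eq:k}, the number of rotations is at least $(1-o(1))\,n\log n/(8\log\varphi)$, and $8\log\varphi<5.6$. The matching upper bound is due to Nichols et al.~\cite{NPTZ}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spanning Trees of a Fixed Triangulation}
\label{sec:fixed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here on, $P$ is an arbitrary set of $n\geq3$ points in general position. Let $\Delta$ be a \emph{triangulation} of $P$ (that is, an edge-maximal plane graph on $P$). A simultaneous empty-triangle rotation between spanning trees of $\Delta$ is \emph{within} $\Delta$ if each of its triangles is a face of $\Delta$.

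\begin{theorem}
\label{thm:fixed}
Any two spanning trees of $\Delta$ are related by \Oh{\log n} simultaneous empty-triangle rotations within $\Delta$.
\end{theorem}

It is convenient to work in the dual. Let $D$ be a connected loopless multigraph. We call its vertices \emph{nodes}, and fix one node as the \emph{root}. A \emph{routing} $\sigma$ of $D$ is a spanning tree directed towards the root. Each non-root node $v$ \emph{uses} one outgoing arc, denoted by $\sigma(v)$. Two routings are \emph{concordant} if no edge of $D$ is used by both in opposite directions.

Let $\Delta^*$ be the dual multigraph of $\Delta$, rooted at the outer face. Since $\Delta$ has no bridge and no cycle of length less than three, $\Delta^*$ is loopless and $3$-edge-connected. By planar duality, the edges outside a spanning tree of $\Delta$ form a spanning tree of $\Delta^*$, and conversely. This gives a bijection between the spanning trees of $\Delta$ and the routings of $\Delta^*$.

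\begin{lemma}
\label{lem:concordant}
Let $T$ and $T'$ be distinct spanning trees of $\Delta$ whose routings $\sigma$ and $\sigma'$ are concordant. Then $T'$ is obtained from $T$ by one simultaneous empty-triangle rotation within $\Delta$.
\end{lemma}

\begin{proof}
Identify each edge with its dual. Let $f$ be an inner face with $\sigma(f)\neq\sigma'(f)$. In $\sigma'$, the edge $\sigma(f)$ is not used by $f$, and by concordance it is not used by the face on its other side. Thus $\sigma(f)\in T'\setminus T$. Conversely, each edge of $T'\setminus T$ equals $\sigma(f)$ for exactly one face $f$, and for this face $\sigma(f)\neq\sigma'(f)$. In the same way, $f\mapsto\sigma'(f)$ is a bijection from these faces to $T\setminus T'$. Pair $\sigma'(f)$ with $\sigma(f)$. Each pair consists of two sides of a face, and different pairs have different faces.
\end{proof}

Since $\Delta^*$ has fewer than $2n$ nodes, Theorem~\ref{thm:fixed} follows from Lemma~\ref{lem:concordant} and the next lemma. A \emph{step} replaces a routing by a concordant one.

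\begin{lemma}
\label{lem:routing}
Any two routings of a loopless $3$-edge-connected planar multigraph with $N\geq2$ nodes are related by \Oh{\log N} steps.
\end{lemma}

The proof has three parts. Lemma~\ref{lem:clusters} finds many disjoint places at which to work. Lemma~\ref{lem:tidy} puts all of them into a standard form in a constant number of steps. Lemma~\ref{lem:lift} shows that they can then be contracted.

Let $d:=500$ and $L:=10d$. A \emph{cluster} of $D$ is a subgraph, together with an orientation of its edges, in which each node can reach each other node by a directed path of length at most $2L$. A single node is a cluster. A \emph{clustering} is a set of clusters whose node sets partition the nodes of $D$. Two parallel edges are regarded as a cycle of length two.

\begin{lemma}
\label{lem:clusters}
Every loopless planar multigraph $D$ with $N$ nodes and minimum degree at least three has a clustering with at most $(1-\frac1{156L})N$ clusters.
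\end{lemma}

\begin{proof}
Let $\mathcal C$ be a maximal family of node-disjoint cycles of length at most $L$. Let $X$ consist of the nodes on these cycles, together with the nodes that have at least $d$ distinct neighbours. By Euler's formula,
\[
|X|\leq L|\mathcal C|+6N/d\enspace.
\]
The graph $D-X$ has no cycle of length at most $L$. In particular it is simple, and its maximum degree is less than $d$.

We partition $D-X$ into connected \emph{pieces}. A component with at most four nodes is a \emph{small} piece. In each other component, take a rooted spanning tree. While at least five nodes remain, cut off the subtree of a deepest node whose subtree has at least five nodes. Such a subtree has at most $4d+1$ nodes. At most four nodes are left over, and we add them to the last subtree. The resulting \emph{large} pieces are connected, and each has between $5$ and $5d$ nodes.

Since $D-X$ has no cycle of length at most $10d$, each piece induces a tree, and two pieces are joined by at most one edge. So at least $3s-2(s-1)=s+2$ edges leave a piece with $s$ nodes. A piece is \emph{looped} if two of these edges end at the same node of $X$. Let $b$ be the number of looped pieces. In total they have at most $5db$ nodes.

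Suppose there are $q$ small pieces that are not looped. Each has at least three distinct neighbours, all in $X$. Contracting these pieces, and keeping only their edges to $X$, gives a simple bipartite planar graph. Thus $3q\leq2(q+|X|)$, and these pieces have at most $4q\leq8|X|$ nodes in total.

Suppose the large pieces that are not looped have $s_1,\dots,s_r$ nodes. Delete the small pieces, contract each large piece, and merge parallel edges. We obtain a simple planar graph with at most $|X|+b+r$ nodes, in which the $i$-th of these pieces has degree at least $s_i+2$. Hence $\sum_i(s_i+2)\leq6(|X|+b+r)$. Since $s_i\geq5$,
\[
\sum_is_i\leq5\sum_i(s_i-4)\leq30(|X|+b)\enspace.
\]
Adding up the nodes,
\[
N\leq39|X|+(5d+30)\,b\leq\frac{234}{d}\,N+39L\,(|\mathcal C|+b)\enspace.
\]
Since $234/d<\frac12$, at least one of $|\mathcal C|$ and $b$ is at least $N/(156L)$.

If $|\mathcal C|\geq N/(156L)$, then orient each cycle of $\mathcal C$ cyclically and make it a cluster. Otherwise, for each looped piece, choose a cycle consisting of a path in the piece and one node of $X$, and orient it cyclically. This cycle has length at most $5d+1\leq L$. The chosen cycles through a given node of $X$ are disjoint apart from that node, so their union is a cluster. Clusters arising from different nodes of $X$ are disjoint.

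In either case, make each remaining node a cluster by itself. Every cycle used lowers the number of clusters by at least one, which proves the bound.
\end{proof}

Fix a clustering of $D$. A routing is \emph{tidy} if every cluster has a node, called its \emph{gate}, such that:\\
\hspace*{0.5em}(a) the gate is the root, or uses an edge to another cluster, and\\
\hspace*{0.5em}(b) every other node of the cluster uses an arc of the cluster, in its given direction.

\begin{lemma}
\label{lem:tidy}
Every routing $\sigma$ can be transformed into a tidy routing in at most $2L$ steps.
\end{lemma}

\begin{proof}
The \emph{depth} of a node is the length of its path to the root in $\sigma$. In each cluster choose a node of minimum depth as the gate. Then (a) holds for $\sigma$. The \emph{rank} of a node $v$ is the length of a shortest directed path in its cluster from $v$ to the gate. If $v$ is not a gate, then let $\tau(v)$ be the first arc of such a path. For $0\leq i\leq2L$, let $\sigma_i$ use $\tau(v)$ at each node $v$ of rank $1,\dots,i$, and use $\sigma(v)$ at each other non-root node.

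We first check that $\sigma_i$ is a routing. Follow its arcs from any node. An arc of $\sigma$ decreases the depth. Once an arc of $\tau$ is taken, arcs of $\tau$ are followed all the way to the gate, whose depth is no larger than that of any node in its cluster. The gate is the root or uses an arc of $\sigma$. So the walk reaches the root.

Now suppose that some edge is used from $v$ to $w$ in $\sigma_i$, and from $w$ to $v$ in $\sigma_{i-1}$. No routing uses an edge in both directions. So both $v$ and $w$ change their arcs between $\sigma_{i-1}$ and $\sigma_i$, and both have rank $i$. But then the edge is $\tau(v)$, so $w$ has rank $i-1$. This contradiction shows that $\sigma_{i-1}$ and $\sigma_i$ are concordant. Finally, $\sigma_0=\sigma$, and $\sigma_{2L}$ is tidy.
\end{proof}

Let $D'$ be obtained from $D$ by contracting each cluster and deleting loops. Its root is the cluster that contains the root of $D$. In a tidy routing, every node is led to the gate of its cluster before leaving that cluster. So the arcs used by the gates form a routing of $D'$, which we call the \emph{projection}.

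\begin{lemma}
\label{lem:lift}
Every routing of $D'$ is the projection of a tidy routing of $D$. Two tidy routings with concordant projections are concordant.
\end{lemma}

\begin{proof}
A routing of $D'$ specifies an edge of $D$ leaving each non-root cluster. Let the end of this edge in the cluster be the gate, and let the gate use this edge. In the root cluster, let the root be the gate. Let every other node use the first arc of a shortest directed path to its gate. This is a tidy routing with the required projection.

For the second claim, a tidy routing can use an edge with both ends in one cluster only in the direction given by that cluster. It uses an edge between two clusters exactly as its projection does.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
Let $R(N)$ be the largest number of steps needed in such a multigraph with at most $N$ nodes, where $R(1)=0$. Let $D$ be such a multigraph with at least two nodes, and take the clustering from Lemma~\ref{lem:clusters}. Then $D'$ is planar, since clusters are connected. It is a single node or is $3$-edge-connected, since each of its edge cuts is an edge cut of $D$.

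Given two routings of $D$, make each of them tidy by Lemma~\ref{lem:tidy}. Join the two projections by a shortest sequence of steps in $D'$. By Lemma~\ref{lem:lift}, this sequence lifts to a sequence of steps between tidy routings of $D$. One more step at each end joins it to the two tidy routings with which we started. Hence
\[
R(N)\leq R\big(\lfloor(1-\tfrac1{156L})N\rfloor\big)+4L+2\enspace,
\]
and $R(N)=\Oh{\log N}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:fixed}. Its order of magnitude cannot be improved. Start with a triangle, and $j$ times glue a new triangle onto every boundary edge. The result is a triangulation of $n=3\cdot2^j$ points in convex position. Two sides of a face were created at most one round apart. So at least $j$ simultaneous rotations within this triangulation are needed to transform a spanning path of the boundary into a tree that contains a side of the first triangle.

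%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simultaneous Rotations Between Given Trees}
\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now remove the assumption that the two trees lie in a common triangulation. The method is to split the point set by vertical lines, as was done for matchings in~\cite{Compatible} and for trees in~\cite{NPTZ}.

\begin{theorem}
\label{thm:general}
Any two spanning trees on a set of $n$ points in general position are related by \Oh{\log^2n} simultaneous empty-triangle rotations.
\end{theorem}

\begin{proof}
Choose the axes so that the points of $P$ have distinct $x$-coordinates. We define a tree $C(P)$ recursively. If $|P|=1$, then $C(P)$ has no edges. Otherwise let $P'$ consist of the leftmost $\lceil|P|/2\rceil$ points, and let $P'':=P\setminus P'$. Let $e$ be the edge of the upper convex hull of $P$ that joins $P'$ to $P''$, and put $C(P):=C(P')\cup C(P'')\cup\{e\}$. The convex hulls of $P'$ and $P''$ are disjoint, and $e$ meets each of them only in an endpoint. So $C(P)$ is a plane spanning tree. Since rotations are reversible, it suffices to transform an arbitrary spanning tree $T$ into $C(P)$.

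There is nothing to do if $n\leq2$. Otherwise extend $T$ to a triangulation $\Delta$ of $P$. Being a hull edge, $e$ is in $\Delta$. Every point but the leftmost has a neighbour in $\Delta$ to its left, so $P'$ induces a connected subgraph of $\Delta$. By symmetry, so does $P''$. Let $T'$ and $T''$ be spanning trees of these two subgraphs. By Theorem~\ref{thm:fixed}, \Oh{\log n} simultaneous empty-triangle rotations transform $T$ into $T'\cup T''\cup\{e\}$.

Now transform $T'$ into $C(P')$ and $T''$ into $C(P'')$ recursively. The edges and triangles of these two sequences lie in the convex hulls of $P'$ and $P''$, respectively. They interfere neither with each other nor with $e$, so the two sequences can be performed in parallel. The recursion has depth $\lceil\log n\rceil$, and each level takes \Oh{\log n} simultaneous empty-triangle rotations.
\end{proof}

The diameter of simultaneous empty-triangle rotations thus lies between $\Omega(\log n)$ and \Oh{\log^2n}. We have not been able to determine its order. By Theorem~\ref{thm:tight} and the example at the end of Section~\ref{sec:fixed}, neither logarithmic factor in the proof can be improved on its own.

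\end{document}
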